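# Rough parabolic equations with transport noise: well-posedness at the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear, uniformly parabolic equations with transport and multiplicative noise, driven by a weakly geometric $\alpha$-Hölder rough path with any $\alpha\in(0,1/2]$. We prove existence, uniqueness, energy estimates and strong stability in the energy space when the noise vector fields lie in $\mathcal C^\kappa$ and the noise potentials in $\mathcal C^{\kappa-1}$, with $\kappa>1/\alpha-1$. This is one derivative less than is needed for uniqueness of the rough characteristics. The energy estimate fails at $\kappa=1/\alpha-1$, even for the Laplacian.

## 1. Introduction

Consider on $[0,T]\times\mathbb R^d$ the equation
$$
du=\big[\operatorname{div}A(t,x,\nabla u)+F(t,u)\big]dt+\Gamma_ju\,d\mathbf W^j,\qquad \Gamma_j=\beta_j\cdot\nabla+\gamma_j,\qquad u_0\in L^2. \tag{1}
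$$
Repeated indices are summed. Throughout, $\alpha\in(0,1/2]$ is the Hölder exponent of $\mathbf W$, $p=1/\alpha$ and $N=\lfloor p\rfloor$.

### Known results

- Friz, Nilssen and Stannat [FNS] prove well-posedness for $p<3$, linear $A$ and Lipschitz $F:H^1\to L^2$. They assume that $\beta$, $\gamma$ and the diffusion coefficients are in $C^6_b$. For the linear equation they also prove rough path continuity in $C([0,T];L^2)\cap L^2(0,T;H^1)$.
- Hocquet and Hofmanová [HH] treat linear equations with measurable diffusion coefficients, for $p<3$, $\beta\in W^{3,\infty}$ and $\gamma\in W^{2,\infty}$. Their stability result holds in weaker topologies. The subsequent variational theory, surveyed in [HHN], also works with $p<3$ and three derivatives of $\beta$.
- For arbitrary $p$, Caruana and Friz [CF] construct limit solutions of linear second order equations with regular coefficients, assuming more than $p+3$ derivatives of $\beta$. First order equations are treated in [BDFT] and by Nilssen and Vean [NV], who obtain uniqueness for $W^{N+1,\infty}$ vector fields.
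- Bugini, Coghi, Lê and Ling [BCLL] study parabolic equations with irregular coefficients in the Young regime $\alpha>1/2$.

The uniqueness results above for $\alpha\le1/2$ all assume more than $p$ derivatives of $\beta$. This is Lyons' condition for uniqueness of the characteristics $dx=\beta_j(x)d\mathbf W^j$. With fewer than $p$ derivatives, characteristics need not be unique [D].

### What is new

1. Equation (1) is well posed for every $\alpha$ as soon as $\beta$ has more than $p-1$ derivatives and $\gamma$ has more than $p-2$ (Theorem 1). For Brownian rough paths this means $\beta\in C^{1+\delta}$ and $\gamma\in C^{\delta}$, with any $\delta>0$.
2. The flux $A$ may be nonlinear and merely measurable in $(t,x)$. In this generality the solution is continuous, in the energy norm, as a function of $(u_0,\mathbf W,\beta,\gamma)$.
3. Neither of the two exponents can be lowered (Theorem 2).

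As in [FNS], the driver is a finite-dimensional Hölder rough path. We do not treat degenerate equations or general $p$-variation drivers.

### Method

No flow of characteristics is available. We instead add a hyperviscosity of order $q$, slightly larger than $p$, to the transport equation for the inverse flow. The resulting change of variables has one derivative *more* than $\beta$. It removes the noise, and the error caused by the hyperviscosity is a lower order term when $\kappa>q-1$.

Changing variables by an auxiliary parabolic equation goes back to Zvonkin [Z]; see also Constantin [C]. Testing against a solution of an adjoint equation, and the resulting weighted energy, follow the idea of [FNS]. Lemma 4 is a variant of the remainder estimates of [BG, DGHT], averaged in time as in [FS]. The semigroup estimate in Proposition 7 is in the spirit of [GHN].

## 2. Setting and results

Write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R^d)$, and $\mathcal C^s=B^s_{\infty,\infty}(\mathbb R^d)$ for the Hölder–Zygmund spaces. For a compact interval $I$ put
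$$
\mathcal E_I=C(I;L^2)\cap L^2(I;H^1),\qquad \mathcal N_I=L^1(I;L^2)+L^2(I;H^{-1}).
$$
We omit the index when $I=[0,T]$.

A *rough path* is a weakly geometric $\alpha$-Hölder rough path $\mathbf W=(1,\mathbf W^{(1)},\dots,\mathbf W^{(N)})$ over a finite-dimensional space. We set
$$
\|\mathbf W\|=\max_{1\le k\le N}\ \sup_{s<t}\ \frac{|\mathbf W^{(k)}_{st}|}{(t-s)^{k\alpha}} .
$$
A Lipschitz path $W$ is lifted by $\mathbf W^{j_1\dots j_k}_{st}=\int_{s<r_1<\dots<r_k<t}dW^{j_1}_{r_1}\cdots dW^{j_k}_{r_k}$.

We say that $\mathbf W^n\to\mathbf W$ *boundedly* if $\sup_n\|\mathbf W^n\|<\infty$ and $\mathbf W^n_{st}\to\mathbf W_{st}$ uniformly in $(s,t)$. This is weaker than convergence in the rough path metric. Every rough path is such a limit of lifted Lipschitz paths, with a bound depending only on $\|\mathbf W\|$ [FV, Ch. 8].

Our assumptions are the following.

**(A)** $A$ is measurable, $A(t,x,0)=0$, and for some $\nu>0$,
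$$
(A(t,x,\xi)-A(t,x,\xi'))\cdot(\xi-\xi')\ge\nu|\xi-\xi'|^2,\qquad |A(t,x,\xi)-A(t,x,\xi')|\le\nu^{-1}|\xi-\xi'|.
$$

**(F)** $F:[0,T]\times H^1\to H^{-1}$ induces a map $\mathcal E_I\to\mathcal N_I$ for each $I\subset[0,T]$, and
$$
\|F(u)-F(u')\|_{\mathcal N_I}\le\omega(|I|)\|u-u'\|_{\mathcal E_I},
$$
where $\omega$ is nondecreasing and $\omega(0+)=0$.

**(N)** $\beta_j\in\mathcal C^\kappa$ and $\gamma_j\in\mathcal C^{\kappa-1}$ for some $\kappa>p-1$. In particular $\kappa>1$.

Condition (F) holds for every Lipschitz map $H^1\to L^2$. More generally, it holds for finite sums of measurable maps with $F(\cdot,0)\in\mathcal N$ and
$$
\|F(t,u)-F(t,u')\|_{-a}\le k(t)\|u-u'\|_b,\qquad a,b\in[0,1],\quad a+b<2,\quad k\in L^{2/(2-a-b)}.
$$
This follows from Hölder's inequality and the interpolation embeddings $\mathcal E\subset L^{2/b}H^b$ and $L^{2/(2-a)}H^{-a}\subset\mathcal N$. By Sobolev embedding, it covers the unbounded lower order coefficients of [HH].

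We use the standard product estimate [BCD, §2.8]. For $r>0$, multiplication by an element of $\mathcal C^r$ is bounded on $H^s$ if $|s|<r$, and on $\mathcal C^s$ if $-r<s\le r$. Since $\Gamma_j^*=-\beta_j\cdot\nabla+\gamma_j-\operatorname{div}\beta_j$, it follows that
$$
\Gamma_j,\ \Gamma_j^*:H^s\to H^{s-1}\quad\text{are bounded for } 1-\kappa<s<\kappa, \tag{2}
$$
with norms at most $C(\|\beta\|_{\mathcal C^\kappa}+\|\gamma\|_{\mathcal C^{\kappa-1}})$. For the zero order terms, apply the product estimate on $H^{s'}$, where $s'\in[s-1,s]$ and $|s'|<\kappa-1$.

Define
$$
X^0_{st}=\mathrm{Id},\qquad X^k_{st}=\mathbf W^{j_1\dots j_k}_{st}\,\Gamma_{j_k}\cdots\Gamma_{j_1},\qquad X_{st}=\sum_{k=0}^NX^k_{st}. \tag{3}
$$
By (2), $X_{st}$ maps $H^1$ to $H^{1-N}$.

**Definition.** A function $u\in\mathcal E$ is a *solution* of (1) if, with $f=\operatorname{div}A(\cdot,\cdot,\nabla u)+F(u)$ and
$$
u^\natural_{st}=u_t-X_{st}u_s-\int_s^tf_r\,dr,
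$$
there is $\sigma\in(p-1,\kappa)$ such that
$$
\frac1h\int_0^{T-h}\|u^\natural_{s,s+h}\|_{-\sigma}\,ds\to0\qquad\text{as }h\downarrow0. \tag{4}
$$

This is Davie's definition, averaged over the base point because $u_s\in H^1$ only for almost every $s$. A solution in the sense and under the hypotheses of [FNS] satisfies $\|u^\natural_{st}\|_{-3}\le C(t-s)^{3\alpha}$. It is therefore a solution in our sense, with $\kappa=6$ and $\sigma=3$.

**Theorem 1.** *Assume (A), (F) and (N). Let $\mathbf W$ be a rough path, and let $M\ge\|\mathbf W\|+\|\beta\|_{\mathcal C^\kappa}+\|\gamma\|_{\mathcal C^{\kappa-1}}$.*

*(i) For every $u_0\in L^2$, equation (1) has exactly one solution. Uniqueness holds even if (4) is required only along some sequence $h_n\downarrow0$.*

*(ii) Solutions with initial values $u_0,u_0'$ satisfy*
$$
\|u\|_{\mathcal E}\le C\big(\|u_0\|_0+\|F(0)\|_{\mathcal N}\big),\qquad \|u-u'\|_{\mathcal E}\le C\|u_0-u_0'\|_0 ,
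$$
*where $C$ depends only on $M,T,\alpha,\kappa,\nu,\omega$ and the dimensions.*

*(iii) Suppose that $u^n_0\to u_0$ in $L^2$, $\beta^n\to\beta$ in $\mathcal C^\kappa$, $\gamma^n\to\gamma$ in $\mathcal C^{\kappa-1}$, and $\mathbf W^n\to\mathbf W$ boundedly. Then the corresponding solutions satisfy $\|u^n-u\|_{\mathcal E}\to0$.*

**Theorem 2 (sharpness).** *For every $\alpha\in(0,1/2]$ there is $M_0$ with the following property. Consider on $[0,1]\times\mathbb R$ the equations*
$$
\partial_tu=\partial_x(a\,\partial_xu)+\partial_xu\,\dot W^1+(\beta\,\partial_xu+\gamma u)\,\dot W^2, \tag{5}
$$
*where $W$ is Lipschitz, $\|\mathbf W\|\le M_0$ and $\beta,\gamma\in C_b^\infty$. The norm of the map $u_0\mapsto u_1$ on $L^2$ is unbounded over each of the following classes:*

*(a) $a=1$, $\beta=0$ and $\|\gamma\|_{\mathcal C^{p-2}}\le M_0$;*

*(b) $\frac23\le a(t,x)\le2$, $\gamma=0$ and $\|\beta\|_{\mathcal C^\kappa}\le1$, for any fixed $\kappa\in(0,p-1)$.*

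By (a), the estimate in Theorem 1(ii) holds if and only if $\kappa>p-1$. By (b), the exponent $p-1$ cannot be lowered for pure transport noise either.

**Corollary 3 (Brownian noise).** *Assume (A). Let $F:H^1\to L^2$ be Lipschitz, and let $\beta\in\mathcal C^\kappa$, $\gamma\in\mathcal C^{\kappa-1}$ with $\kappa>1$. Fix $\alpha\in(1/3,1/2)$ with $p-1<\kappa$, and let $\mathbf B$ be the Stratonovich lift of a Brownian motion $B$.*

*For each $u_0\in L^2$, the solution of (1) driven by $\mathbf B$ is almost surely the variational solution of the Stratonovich SPDE. Outside a single null set, the dyadic Wong–Zakai approximations converge to it in $\mathcal E$ for all $u_0\in L^2$.*

In Sections 3–5 we fix
$$
p<q<\min(N+1,\kappa+1),\qquad \varepsilon=\alpha-1/q>0 .
$$

## 3. Two tools

### A remainder estimate

A *scale* is a family of Banach spaces $(E_a,|\cdot|_a)_{0\le a\le q}$, with $E_a\hookrightarrow E_b$ for $a\le b$, together with linear maps $J_\ell$, $0<\ell\le1$, such that
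$$
|J_\ell y|_a\le C\ell^{a-b}|y|_b,\qquad |y-J_\ell y|_b\le C\ell^{b-a}|y|_a\qquad(a\le b). \tag{6}
$$
The families $H^{s-a}$ and $\mathcal C^{s-a}$ are scales, with $J_\ell$ a smooth cutoff to frequencies $\lesssim1/\ell$. So is the constant family $\mathbb R$ with $J_\ell=\mathrm{Id}$, and so are finite products of scales.

**Lemma 4.** *Let $\Gamma_j$ be any linear operators that are bounded $E_a\to E_{a+1}$ for $0\le a\le q-1$. Let $W$ be Lipschitz and define $X$ by (3). Let $m\in\{1,\infty\}$, and suppose that $y\in L^m(I;E_0)$ and $g\in L^m(I;E_q)$ satisfy*
$$
\dot y=g+\Gamma_jy\,\dot W^j\quad\text{in }E_q .
$$
*Put $y^\natural_{st}=y_t-X_{st}y_s-\int_s^tg_r\,dr$. Then for $0<h\le1$,*
$$
\big\|s\mapsto|y^\natural_{s,s+h}|_q\big\|_{L^m}\le Ch^{1+\varepsilon}\,Y,\qquad Y:=\|y\|_{L^mE_0}+\|g\|_{L^mE_q},
$$
*where the norm is taken over those $s$ with $s,s+h\in I$. The constant depends only on $\alpha$, $q$, the dimension of $W$, the scale, and bounds for $\|\mathbf W\|$ and for finitely many norms of the $\Gamma_j$.*

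*Proof.* Write $[R]_a(h)$ for the $L^m$ norm of $s\mapsto|R_{s,s+h}|_a$. Put
$$
\rho(h)=h^{-1}[y^\natural]_q(h),\qquad \ell=h^{1/q},\qquad R^n_{st}=y_t-\sum_{i=0}^nX^i_{st}y_s .
$$

*Step 1: $\rho(h)\to0$ as $h\to0$.* In this step only, constants may depend on the Lipschitz norm of $W$. We have $[R^0]_q(h)=O(h)$ and $[R^0]_0(h)=O(1)$. By (6),
$$
[R^0]_{q-1}(h)=O(\ell^{-1}h+\ell^{q-1})=O(h^{1-1/q}).
$$
The claim now follows from
$$
y^\natural_{st}=\int_s^t\Gamma_jR^0_{sr}\,\dot W^j_r\,dr-\sum_{k=2}^NX^k_{st}y_s
$$
and $|\mathbf W^{(k)}_{st}|=O((t-s)^k)$.

*Step 2: lower order remainders.* Fix $1\le k\le N$, and put $n=N-k$ and $a=q-k$. Then $n<a<n+1$. Decompose
$$
R^n_{st}=(1-J_\ell)\Big(y_t-\sum_{i\le n}X^i_{st}y_s\Big)+J_\ell\Big(R^N_{st}+\sum_{n<i\le N}X^i_{st}y_s\Big).
$$
We have $|X^i_{s,s+h}y_s|_i\le Ch^{i\alpha}|y_s|_0\le C\ell^i|y_s|_0$ and $[R^N]_q(h)\le\ell^q(Y+\rho(h))$. Applying (6) to each term gives
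$$
[R^{N-k}]_{q-k}(h)\le C\ell^{q-k}(Y+\rho(h)). \tag{7}
$$

*Step 3: dyadic iteration.* Chen's relation reads $X^k_{st}=\sum_{i=0}^kX^i_{rt}X^{k-i}_{sr}$. It yields
$$
y^\natural_{st}-y^\natural_{sr}-y^\natural_{rt}=\sum_{k=1}^NX^k_{rt}R^{N-k}_{sr}.
$$
Take $r=s+h$ and $t=s+2h$. Since $h^{k\alpha}\ell^{q-k}=h^{1+k\varepsilon}$, (7) gives
$$
Y+\rho(2h)\le(1+Ch^\varepsilon)(Y+\rho(h)).
$$
Iterating over $h/2,h/4,\dots$ and using Step 1, we get $Y+\rho(h)\le e^{C'h^\varepsilon}Y$. ∎

### Monotone equations

**Lemma 5.** *Let $I=[t_0,t_1]$ with $|I|\le1$. Let $\mathcal B:I\times H^1\to H^{-1}$ be measurable in $t$, with $\mathcal B(t,0)=0$ and*
$$
\|\mathcal B(t,v)-\mathcal B(t,v')\|_{-1}\le K\|v-v'\|_1,
$$
$$
\langle\mathcal B(t,v)-\mathcal B(t,v'),v-v'\rangle\le-K^{-1}\|v-v'\|_1^2+K\|v-v'\|_0^2 .
$$
*There is $C_K$ such that the following holds whenever $G:\mathcal E_I\to\mathcal N_I$ has Lipschitz constant at most $1/(2C_K)$. The equation $\dot v=\mathcal B(v)+G(v)$ has a unique solution in $\mathcal E_I$ for every initial value in $L^2$. If $v'\in\mathcal E_I$ satisfies $\dot v'=\mathcal B(v')+G(v')+\eta$ with $\eta\in\mathcal N_I$, then*
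$$
\|v-v'\|_{\mathcal E_I}\le2C_K\big(\|v_{t_0}-v'_{t_0}\|_0+\|\eta\|_{\mathcal N_I}\big). \tag{8}
$$

*Proof.* For $f\in L^2(I;H^{-1})$, the equation $\dot v=\mathcal B(v)+f$ is uniquely solvable in $\mathcal E_I$ by the classical theory of monotone operators [L, Ch. 2]. For two solutions with forcings $f,f'\in\mathcal N_I$, the energy identity and Gronwall's lemma give
$$
\|v-v'\|_{\mathcal E_I}\le C_K\big(\|v_{t_0}-v'_{t_0}\|_0+\|f-f'\|_{\mathcal N_I}\big).
$$
Solvability extends to $f\in\mathcal N_I$ by density. The contraction principle handles $G$, and (8) follows by absorption. ∎

## 4. A substitute for the flow

Let $\Lambda=(1-\Delta)^{1/2}$. Let $\mathcal K$ be the set of pairs $z:\mathbb R^d\to\mathbb R^d$, $\theta:\mathbb R^d\to\mathbb R$ with
$$
\|z\|_{\mathcal C^{\kappa+1}}+\|\theta\|_{\mathcal C^\kappa}\le c_0 .
$$
Here $c_0$ is so small that $|z|,|Dz|,|\theta|\le1/2$. With the topology of locally uniform convergence, $\mathcal K$ is compact and metrizable.

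For $(z,\theta)\in\mathcal K$, the map $\Psi=\mathrm{id}+z$ is a bi-Lipschitz $C^2$ diffeomorphism. Define
$$
P\varphi=e^\theta\,\varphi\circ\Psi,\qquad Uv=e^{-\theta}(\det D\Psi)\,v\circ\Psi,\qquad Q\varphi=-(\Lambda^q\theta)P\varphi-\Lambda^qz\cdot P\nabla\varphi .
$$
Because $q<\kappa+1$, we have
$$
\Lambda^qz\in\mathcal C^{\kappa+1-q}\subset C_b,\qquad \zeta:=\Lambda^{q-2}\theta\in\mathcal C^{\kappa+2-q}\subset C^1_b .
$$
Multiplication by the distribution $\Lambda^q\theta=\zeta-\Delta\zeta$ means the symmetric operator
$$
H^1\ni w\mapsto\zeta w+\nabla\zeta\cdot\nabla w-\operatorname{div}(w\nabla\zeta)\in H^{-1}. \tag{9}
$$

**Lemma 6.** *The following hold, with bounds uniform on $\mathcal K$.*

*(a) $P$ and $U$ are isomorphisms of $L^2$ and of $H^1$, and $P^*=U^{-1}$ on $L^2$. Moreover $P=\mu U$, where $\mu=e^{2\theta}/\det D\Psi>0$, and $\mu$, $1/\mu$, $\nabla\mu$ are bounded.*

*(b) $|\langle Q\varphi,u\rangle|\le C(\|\varphi\|_1\|u\|_0+\|\varphi\|_0\|u\|_1)$.*

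*(c) The following operators are strongly continuous functions of $(z,\theta)\in\mathcal K$: the operators $P,U,U^{-1}$ on $L^2$ and on $H^1$; the operator $P^*$ on $H^{-1}$; and $Q,Q^*:H^1\to H^{-1}$.*

*(d) For $\varphi\in C_c^\infty$ and $\sigma<\kappa$, the map $(z,\theta)\mapsto P\varphi$ is bounded and continuous from $\mathcal K$ to $H^\sigma$.*

*Proof.* Part (a) is the chain rule and the change of variables formula. Part (b) follows from (a) and (9).

For (c), let $(z^n,\theta^n)\to(z,\theta)$ in $\mathcal K$. The convergence then holds in $\mathcal S'$. By the uniform Hölder bounds and Arzelà–Ascoli, $z^n\to z$ in $C^2_{\rm loc}$, $\theta^n\to\theta$ and $\zeta^n\to\zeta$ in $C^1_{\rm loc}$, and $\Lambda^qz^n\to\Lambda^qz$ locally uniformly.

Hence $P^n\varphi\to P\varphi$ and $U^n\varphi\to U\varphi$ in $H^1$ for $\varphi\in C_c^\infty$. Density gives the claim for $P$ and $U$. The identity
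$$
(U^n)^{-1}-U^{-1}=(U^n)^{-1}(U-U^n)U^{-1}
$$
gives it for $U^{-1}$, and density of $L^2$ in $H^{-1}$ then gives it for $P^*$. Multiplication operators by uniformly bounded, pointwise convergent functions converge strongly on $L^2$. With (9), this proves the claim for $Q$ and $Q^*$.

For (d), the functions $P\varphi$ have a common compact support. They are bounded in $C_b^{\kappa'}$ for every non-integer $\kappa'<\kappa$, and hence in $H^{\sigma'}$ for every $\sigma'<\kappa$. Interpolate with the continuity in $L^2$. ∎

**Definition.** A *frame* for $(\mathbf W,\beta,\gamma)$ on $I=[t_0,t_1]$ is a path $(z_t,\theta_t)$ in $\mathcal K$ which vanishes at $t_0$ and satisfies, for all $s<t$ in $I$ and $\varphi\in C_c^\infty$,
$$
\|z_t-z_s\|_{\mathcal C^{-1}}+\|\theta_t-\theta_s\|_{\mathcal C^{-1}}\le C(t-s)^\alpha, \tag{10}
$$
$$
\Big\|P_s\varphi-X_{st}^*P_t\varphi+\int_s^tQ_r\varphi\,dr\Big\|_{-1}\le C_\varphi(t-s)^{1+\varepsilon}. \tag{11}
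$$
Here $X^*_{st}:H^{N-1}\to H^{-1}$ is the adjoint of $X_{st}$.

Interpolating (10) with the bound defining $\mathcal K$ shows that a frame is Hölder continuous in time for the supremum norm. In particular it is continuous in $\mathcal K$.

**Proposition 7.** *For each $M$ there is $\tau\in(0,1]$ such that all data $(\mathbf W,\beta,\gamma)$ bounded by $M$ have a frame on every interval $I$ with $|I|\le\tau$. The constants in (10) and (11) are uniform over such data.*

*If the data converge as in Theorem 1(iii), a subsequence of these frames converges in $C(I;\mathcal K)$ to a frame for the limiting data.*

*Proof.* *Step 1: compactness.* Frames with uniform constants are equicontinuous paths in the compact space $\mathcal K$, so a subsequence converges in $C(I;\mathcal K)$. The bound (10) passes to the limit by lower semicontinuity. If the data converge, then $(X^n_{st})^*\to X^*_{st}$ in operator norm, by (2). So (11) passes to the limit by Lemma 6(c),(d).

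This proves the last assertion. It also reduces the construction to Lipschitz $W$, provided all constants depend only on $M$. From now on $W$ is Lipschitz, and we take $I=[0,\tau]$.

*Step 2: the hyperviscous equation.* Use the scale
$$
E_a=\mathcal C^{\kappa+1-a}(\mathbb R^d;\mathbb R^d)\times\mathcal C^{\kappa-a}(\mathbb R^d).
$$
Let $V_j=\beta_j\cdot\nabla$ act componentwise. It is bounded $E_a\to E_{a+1}$ for $0\le a\le q-1$, because the products involved lie in spaces $\mathcal C^s$ with $-1<\kappa-q\le s\le\kappa$. Put
$$
c_j=(\beta_j,\ \operatorname{div}\beta_j-\gamma_j)\in E_1 .
$$
We define $y=(z,\theta)$ by
$$
\dot y=-\Lambda^qy+(V_jy+c_j)\dot W^j,\qquad y_0=0. \tag{12}
$$

The semigroup $S_h=e^{-h\Lambda^q}$ satisfies
$$
\|S_h\|_{\mathcal C^s\to\mathcal C^{s+a}}\le Ch^{-a/q}\qquad(a\ge0). \tag{13}
$$
Indeed, the symbols of $h^{a/q}\Lambda^aS_h$ are bounded in the class $S^0$ uniformly in $h$, so [BCD, Prop. 2.78] applies. Since $h^{-1/q}$ is integrable, Picard iteration gives a unique $y\in C(I;E_0)$ with
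$$
y_t=\int_0^tS_{t-r}\dot Z_r\,dr,\qquad Z_t:=\int_0^t(V_jy_r+c_j)\dot W^j_r\,dr . \tag{14}
$$
It solves (12) in $E_q$.

*Step 3: a uniform bound.* Let $Y=1+\sup_I|y_t|_0$. Apply Lemma 4 with $m=\infty$ on the scale $E_a\times\mathbb R$. Take the path $(y,1)$, the drift $(-\Lambda^qy,0)$, and the operators $(y,\lambda)\mapsto(V_jy+\lambda c_j,0)$. With $h=t-s$, we obtain
$$
Z_t-Z_s=\sum_{k=1}^NZ^k_{st}+Z^\natural_{st},\qquad |Z^k_{st}|_k\le CYh^{k\alpha},\qquad |Z^\natural_{st}|_q\le CYh^{1+\varepsilon}. \tag{15}
$$
By (13),
$$
|S_h(Z_t-Z_s)|_0+h\,|\Lambda^qS_h(Z_t-Z_s)|_0\le CY\Big(\sum_{k=1}^Nh^{k\alpha-k/q}+h^\varepsilon\Big)\le CYh^\varepsilon .
$$
Integration by parts in (14) gives
$$
y_t=S_t(Z_t-Z_0)+\int_0^t\Lambda^qS_{t-s}(Z_t-Z_s)\,ds .
$$
Therefore $\sup_I|y_t|_0\le C\tau^\varepsilon(1+\sup_I|y_t|_0)$, with $C=C(M)$. For $\tau=\tau(M)$ small, $y$ takes values in $\mathcal K$. The bound (10) follows from (12), (15) and $\kappa-q>-1$.

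*Step 4: proof of (11).* Since $\dot Z\in L^\infty(I;E_1)$, (13) and (14) show that $\Lambda^qy$ is bounded in $\mathcal C^{s}$ for every $s<\kappa-1$, and hence in $C_b$. This bound depends on the Lipschitz norm of $W$. We use it only to see that (12) holds pointwise, so that the ordinary chain rule applies.

The first component of (12) says $\dot\Psi=-\Lambda^qz+V_j\Psi\,\dot W^j$. Thus $\phi_t=P_t\varphi=e^{\theta_t}\varphi\circ\Psi_t$ satisfies
$$
\dot\phi=(V_j+\operatorname{div}\beta_j-\gamma_j)\phi\,\dot W^j+Q\varphi=-\Gamma_j^*\phi\,\dot W^j+Q\varphi .
$$
Reverse time by setting $\tilde\phi_t=\phi_{\tau-t}$ and $\tilde W_t=-W_{\tau-t}$. Then
$$
\partial_t\tilde\phi_t=\Gamma_j^*\tilde\phi_t\,\partial_t\tilde W^j_t-Q_{\tau-t}\varphi,\qquad \tilde{\mathbf W}^{j_1\dots j_k}_{\tau-t,\tau-s}=\mathbf W^{j_k\dots j_1}_{st}.
$$
So the operator (3) built from $(\Gamma^*,\tilde W)$ on $[\tau-t,\tau-s]$ is $X^*_{st}$.

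Apply Lemma 4 to $\tilde\phi$, with $m=\infty$, on the scale $H^{q-1-a}$. Its hypotheses hold with uniform bounds by (2) and Lemma 6(b),(d), because $q-1<\kappa$. Its conclusion is (11). ∎

## 5. Proof of Theorem 1

### Step 1: removing the noise

Let $u\in\mathcal E$ satisfy (4) along a sequence $h_n\downarrow0$. Take any frame on $I=[t_0,t_1]\subset[0,T]$. We claim that $v_t=P_t^*u_t=U_t^{-1}u_t$, which belongs to $\mathcal E_I$ by Lemma 6, satisfies
$$
\dot v=P^*f+Q^*u,\qquad v_{t_0}=u_{t_0}. \tag{16}
$$

Fix $\varphi\in C_c^\infty$ and put $\phi_t=P_t\varphi$. Let $\phi^\natural_{st}$ denote the expression inside the norm in (11). Whenever $u_s\in H^1$,
$$
\begin{aligned}
\langle u_t,\phi_t\rangle-\langle u_s,\phi_s\rangle
&=\langle u_t-X_{st}u_s,\phi_t\rangle-\langle u_s,\phi_s-X^*_{st}\phi_t\rangle\\
&=\Big\langle\int_s^tf_r\,dr,\phi_t\Big\rangle+\Big\langle u_s,\int_s^tQ_r\varphi\,dr\Big\rangle+\langle u^\natural_{st},\phi_t\rangle-\langle u_s,\phi^\natural_{st}\rangle .
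\end{aligned}
$$
Put $t=s+h_n$, integrate over $s\in[t_0,t']$ with $t'<t_1$, and divide by $h_n$.

The third term tends to zero by (4) and Lemma 6(d). The fourth tends to zero by (11) and $u\in L^1(I;H^1)$. The remaining terms converge, because
$$
u\in\mathcal E_I,\qquad f\in L^1(I;H^{-1}),\qquad \phi\in C(I;H^1),\qquad Q\varphi\in C(I;H^{-1}).
$$
We obtain
$$
\langle v_{t'},\varphi\rangle-\langle u_{t_0},\varphi\rangle=\int_{t_0}^{t'}\big(\langle f_s,P_s\varphi\rangle+\langle u_s,Q_s\varphi\rangle\big)\,ds,
$$
which is (16). Substituting $u=Uv$ gives
$$
\dot v=\mathcal B(v)+G(v), \tag{17}
$$
where
$$
\mathcal B(t,v)=P_t^*\operatorname{div}A(t,\cdot,\nabla U_tv)+Q_t^*U_tv,\qquad G(v)=P^*F(Uv).
$$

### Step 2: uniqueness and estimates

We check the hypotheses of Lemma 5. By (A) and Lemma 6, $\mathcal B$ is measurable in $t$, vanishes at $v=0$, and is uniformly Lipschitz from $H^1$ to $H^{-1}$.

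Let $w=U_t(v-v')$, so that $P_t(v-v')=\mu_tw$. Put $D=A(t,\cdot,\nabla U_tv)-A(t,\cdot,\nabla U_tv')$. Then
$$
\begin{aligned}
\langle\mathcal B(t,v)-\mathcal B(t,v'),v-v'\rangle
&=-\int D\cdot(\mu_t\nabla w+w\nabla\mu_t)\,dx+\langle w,Q_t(v-v')\rangle\\
&\le-c\|\nabla w\|_0^2+C\|w\|_1\|w\|_0\\
&\le-K^{-1}\|v-v'\|_1^2+K\|v-v'\|_0^2 .
\end{aligned}
$$
The Lipschitz constant of $G$ is at most $C\omega(|I|)$. All these constants are independent of the frame.

Decrease $\tau$ so that Lemma 5 applies whenever $|I|\le\tau$. Fix a partition of $[0,T]$ into $\lceil T/\tau\rceil$ such intervals, with a frame on each.

On each interval, every solution has the form $Uv$, where $v$ is the unique solution of (17) with the given initial value. Induction over the intervals proves uniqueness. Applying (8) to two solutions, and also to $v'=0$ with $\eta=-G(0)$, proves (ii).

### Step 3: strong convergence

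Let data converge as in (iii), and suppose that corresponding solutions $u^n$ exist. Choose the partition for a common bound $M$. After passing to a subsequence, the frames converge on each interval $I$ of the partition to a frame for the limiting data.

The operators in Lemma 6(c) are uniformly bounded. By that lemma and dominated convergence,
$$
U^n\to U\ \text{ on }\mathcal E_I,\qquad (P^n)^*\to P^*\ \text{ on }\mathcal N_I,\qquad (Q^n)^*\to Q^*\ \text{ from }\mathcal E_I\text{ to }\mathcal N_I, \tag{18}
$$
in the strong operator topologies. For the $C(I;L^2)$ part of the first statement, note that $t_n\to t$ implies $U^n_{t_n}v_{t_n}\to U_tv_t$ in $L^2$, for every $v\in C(I;L^2)$.

Suppose that $u^n_{t_0}$ converges in $L^2$ at the left endpoint $t_0$ of $I$. Let $v$ solve (17) for the limiting frame, with this limit as initial value. By (18), (A) and (F),
$$
\eta^n:=\mathcal B(v)+G(v)-\mathcal B^n(v)-G^n(v)\to0\quad\text{in }\mathcal N_I .
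$$
No continuity of $A$ in $x$ is needed here, because $u\mapsto\operatorname{div}A(\cdot,\cdot,\nabla u)$ is a fixed Lipschitz map $\mathcal E_I\to\mathcal N_I$.

By Step 1, $v^n=(U^n)^{-1}u^n$ solves $\dot v^n=\mathcal B^n(v^n)+G^n(v^n)$. The function $v$ solves the same equation with error $\eta^n$. So (8) gives $v^n\to v$ in $\mathcal E_I$, and therefore $u^n\to Uv$ in $\mathcal E_I$.

By induction over the intervals, the subsequence converges in $\mathcal E$ to a function $\bar u$ with $\bar u_0=u_0$. On each interval, $U^{-1}\bar u$ solves (17) for the limiting frame.

### Step 4: existence

Choose Lipschitz paths $W^n$ with $\mathbf W^n\to\mathbf W$ boundedly. The equation driven by $W^n$ has a classical variational solution $u^n\in\mathcal E$. To see this, apply Lemma 5 on successive short intervals, with $\mathcal B(t,u)=\operatorname{div}A(t,\cdot,\nabla u)+\dot W^{n,j}_t\Gamma_ju$ and $G=F$.

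Apply Lemma 4 with $m=1$ on the scale $H^{1-a}$. This is allowed by (2), since $2-q>1-\kappa$. It gives
$$
\int_0^{T-h}\|u^{n,\natural}_{s,s+h}\|_{1-q}\,ds\le Ch^{1+\varepsilon}\big(\|u^n\|_{L^1H^1}+\|f^n\|_{L^1H^{-1}}\big), \tag{19}
$$
with $C$ independent of $n$. In particular $u^n$ is a solution in our sense.

By Step 3, a subsequence converges in $\mathcal E$ to some $\bar u$. Then $f^n$ converges in $L^1(0,T;H^{-1})$ to the drift of $\bar u$. Also $X^n_{st}\to X_{st}$ as operators $H^1\to H^{1-N}$, uniformly in $(s,t)$. Hence (19) passes to the limit, and $\bar u$ satisfies (4) with $\sigma=q-1$. This proves (i).

### Step 5: stability

In the situation of (iii), let $u$ be the solution for the limiting data. Step 1 applies to every frame, and in particular to the limiting frames of Step 3. Uniqueness for (17) therefore gives $\bar u=u$. Thus every subsequence of $(u^n)$ has a further subsequence converging to $u$ in $\mathcal E$. This proves (iii). ∎

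## 6. Proof of Theorem 2

### Fast loops

Let $c_0$ be the straight path in $\mathbb R^2$ with increment $(0,1)$, and let $l$ be the straight path with increment $(\pi,0)$. Define
$$
c_{k+1}=l*c_k*\overleftarrow{l}*\overleftarrow{c_k},
$$
where $*$ is concatenation and the arrow is reversal. All paths start at the origin.

The signature of $c_{k+1}$ is the group commutator of the signatures of $l$ and $c_k$. By induction, the signature of $c_k$ vanishes in degrees $1,\dots,k$. Each $c_k$ has zero horizontal increment, so
$$
\int_{c_{k+1}}e^{-ix^1}dx^2=(e^{-i\pi}-1)\int_{c_k}e^{-ix^1}dx^2 .
$$
Parametrize the loop $c_N$ by $[0,1]$ at constant speed, and extend it periodically to a path $w$. Then
$$
\int_0^1e^{-iw^1(s)}\dot w^2(s)\,ds=(-2)^N. \tag{20}
$$
For $\lambda\ge1$ put $w^\lambda_t=\lambda^{-1}w(\lambda^pt)$. Full periods do not contribute to the truncated signature. Hence, for some $M_w$ and all $1\le k\le N$,
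$$
|(\mathbf w^\lambda)^{(k)}_{st}|\le M_w\lambda^{-k}\min\{1,(\lambda^p(t-s))^k\}\le M_w\min\{\lambda^{-k},(t-s)^{k\alpha}\}. \tag{21}
$$

**Lemma 8.** *Let $W$ be Lipschitz on $[0,1]$ and let $W'=W+w^\lambda$. As $\lambda\to\infty$, we have $\mathbf W'\to\mathbf W$ uniformly, and $\limsup\|\mathbf W'\|\le\max(\|\mathbf W\|,M_w)$.*

*Proof.* Work in the tensor algebra truncated at degree $N$. Let $g_t=\mathbf w^\lambda_{0t}=1+O(1/\lambda)$ and $H_{st}=g_s\mathbf W'_{st}g_t^{-1}$. Then $H_{ss}=1$ and
$$
\partial_tH_{st}=H_{st}\,g_t\dot W_tg_t^{-1}=H_{st}\big(\dot W_t+O(1/\lambda)\big).
$$
So $H_{st}=\mathbf W_{st}+O((t-s)/\lambda)$. It follows that
$$
\mathbf W'_{st}=g_s^{-1}g_t+g_s^{-1}(H_{st}-1)g_t=\mathbf w^\lambda_{st}+(\mathbf W_{st}-1)+O((t-s)/\lambda).
$$
With (21), this gives uniform convergence.

Fix $\delta\in(0,1)$. For $t-s\ge\delta$, the Hölder quotients of $\mathbf W'$ are at most $\|\mathbf W\|+o(1)$. For $t-s\le\delta$, they are at most $M_w+C_W\delta^{1-\alpha}+o(1)$. Let $\lambda\to\infty$ and then $\delta\to0$. ∎

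The substitution $u(t,x)=v(t,x+W^1_t)$ preserves $L^2$ norms and removes the term $\partial_xu\,\dot W^1$ from (5). We use it in both parts.

### Proof of (a)

*The driver.* We claim that for every $n$ there are:

- a Lipschitz path $W$ with $W_0=0$ and $\|\mathbf W\|<M_w+1$;
- powers of two $2\le\lambda_1<\dots<\lambda_n$;
- Lipschitz functions $g_k:[0,1]\to\mathbb C$ vanishing at both endpoints,

such that for all $k\le n$,
$$
|g_k|\le1,\qquad|\dot g_k|\le\lambda_k^2,\qquad\Big|\int_0^1g_k\,e^{-i\lambda_kW^1}dW^2\Big|>\lambda_k^{p-1}. \tag{22}
$$

Start with $W=0$ for $n=0$. Given $W$, put $W'=W+w^\lambda$, where $\lambda=\lambda_{n+1}$ is a large power of two. Lemma 8 preserves the bound on the rough path norm.

Rough integrals of $C_b^\infty$ one-forms converge uniformly under bounded convergence of rough paths [FV, Ch. 10]. Hence $\int_0^\cdot e^{-i\lambda_kW'^1}dW'^2$ converges uniformly to the corresponding integral for $W$, for each $k\le n$. Integrating by parts against $g_k$, we see that the strict inequalities (22) persist for large $\lambda$.

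Now put $g_{n+1}(t)=\sin(\pi t)e^{i\lambda W^1_t}$. Its derivative is $O(\lambda)$. By (20) and periodic averaging,
$$
\begin{aligned}
\int_0^1g_{n+1}e^{-i\lambda W'^1}dW'^2&=\int_0^1\sin(\pi t)\,e^{-iw^1(\lambda^pt)}\big(\dot W^2_t+\lambda^{p-1}\dot w^2(\lambda^pt)\big)dt\\
&=\lambda^{p-1}\Big(\frac2\pi(-2)^N+o(1)\Big).
\end{aligned}
$$
This proves the claim.

*The potential.* Put $\gamma(x)=2\sum_{k\le n}\lambda_k^{2-p}\cos(\lambda_kx)$. The series is lacunary, so $\|\gamma\|_{\mathcal C^{p-2}}$ is bounded independently of $n$. The equation for $v$ is
$$
\partial_tv=\partial_x^2v+\xi v,\qquad\xi(t,x)=\gamma(x-W^1_t)\dot W^2_t .
$$
Let $K$ be the norm of its time-one map on $L^2(\mathbb R)$. Let $v$ be the positive $2\pi$-periodic solution with $v_0=1$. A bar denotes the spatial mean.

We first show $\overline{v_1^2}\le K^2$. Let $v^R$ be the solution starting from $\mathbf 1_{[-R,R]}$. By comparison,
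$$
0\le v_1-v_1^R\le e^{\|\xi\|_\infty}e^{\partial_x^2}\mathbf 1_{\{|x|>R\}} .
$$
The right side is bounded in $L^2(-R,R)$ uniformly in $R$. Thus $\|v_1\|_{L^2(-R,R)}\le K\sqrt{2R}+O(1)$, and we let $R\to\infty$.

The function $h=\log v$ solves $\partial_th=\partial_x^2h+(\partial_xh)^2+\xi$. Since $\bar\xi=0$, Jensen's inequality gives
$$
D:=\int_0^1\overline{(\partial_xh)^2}\,dt=\overline{h_1}\le\log K .
$$
Write $\hat f_k$ for the Fourier coefficient of a periodic function $f$ at frequency $\lambda_k$. Then
$$
\lambda_k^{2-p}e^{-i\lambda_kW^1}\dot W^2=\hat\xi_k=\partial_t\hat h_k+\lambda_k^2\hat h_k-\widehat{\big((\partial_xh)^2\big)}_k .
$$
Multiply by $g_k/\lambda_k$, integrate by parts in time, and use (22). This gives
$$
1<2\int_0^1\lambda_k|\hat h_k|\,dt+D/\lambda_k .
$$
Sum over $k$. By Cauchy–Schwarz, Bessel's inequality and $\sum_k\lambda_k^{-1}\le1$, we get $n<2\sqrt{nD}+D$. Hence $D\ge n/6$, and $K\ge e^{n/6}$. ∎

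### Proof of (b)

Fix $b\in C_c^\infty(\mathbb R)$, and put $a_0(y)=(1+\frac12\cos y)^{-1}$. Choose
$$
W=w^\lambda,\qquad\beta(x)=\lambda^{1-p}b(x)\cos(\lambda x),\qquad a(t,x)=a_0(\lambda(x+W_t^1)).
$$
Then $\|\mathbf W\|\le M_w$, and $\|\beta\|_{\mathcal C^\kappa}=O(\lambda^{\kappa+1-p})\to0$ as $\lambda\to\infty$. The equation for $v$ is
$$
\partial_tv=\partial_x(a_0(\lambda x)\partial_xv)+b_\lambda\partial_xv,\qquad b_\lambda=b(x-W^1_t)\cos\big(\lambda x-w^1(\lambda^pt)\big)\dot w^2(\lambda^pt). \tag{23}
$$
The drift $b_\lambda$ is bounded uniformly in $\lambda$.

Let $m(s)=\frac14\cos(w^1(s))\dot w^2(s)$. By (20), its mean is $m_0=(-2)^N/4\ne0$. Fix $u_0\in C_c^\infty$ with $u_0(0)=1$, and let $V$ solve
$$
\partial_tV=\partial_x^2V+m_0b\,\partial_xV,\qquad V_0=u_0 .
$$
Then $V\in C^1([0,1];H^k)$ for every $k$. Define
$$
\tilde v=V+\frac{\sin\lambda x}{2\lambda}\,\partial_xV+\Big(\int_0^t(m(\lambda^ps)-m_0)\,ds\Big)b\,\partial_xV .
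$$
The time integral is $O(\lambda^{-p})$. So, up to errors $O(1/\lambda)$ in $L^\infty(0,1;L^2)$,
$$
\partial_x\tilde v=(1+\tfrac12\cos\lambda x)\partial_xV,\qquad\partial_t\tilde v=\partial_x^2V+m(\lambda^pt)\,b\,\partial_xV .
$$
We now use the identity
$$
\cos(y-c)(1+\tfrac12\cos y)=\tfrac14\cos c+\cos(y-c)+\tfrac14\cos(2y-c)
$$
and the bound $\|e^{ik\lambda x}f\|_{-1}\le C\lambda^{-1}\|f\|_1$ for $k=\pm1,\pm2$. Up to errors $O(1/\lambda)$ in $L^\infty(0,1;H^{-1})$, we find
$$
\partial_x(a_0(\lambda x)\partial_x\tilde v)=\partial_x^2V,\qquad b_\lambda\partial_x\tilde v=m(\lambda^pt)\,b\,\partial_xV .
$$
Thus $\tilde v$ solves (23) with an error $O(1/\lambda)$ in $L^2(0,1;H^{-1})$. For fixed $b$, the classical energy estimate for (23) is uniform in $\lambda$. Hence the solution with initial value $u_0$ satisfies $v_1\to V_1$ in $L^2$.

It remains to show that $\|V_1\|_0$ is unbounded as $b$ varies. Take $m_0b(x)=-Lx$ on $[-R,R]$. As $R\to\infty$, the probabilistic representation of $V$ shows that $V_1(x)$ tends to the expectation of $u_0$ under the Ornstein–Uhlenbeck law with mean $e^{-L}x$ and variance $(1-e^{-2L})/L$. As $L\to\infty$, this expectation tends to $1$ for every $x$. Fatou's lemma completes the proof. ∎

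## 7. Proof of Corollary 3

The Itô form of the Stratonovich equation is
$$
du=\tilde f\,dt+\Gamma_ju\,dB^j,\qquad\tilde f=\operatorname{div}A(t,\cdot,\nabla u)+F(u)+\tfrac12\Gamma_j\Gamma_ju .
$$
It is coercive and weakly monotone. Indeed, for each $j$,
$$
\langle\Gamma_j^2u,u\rangle+\|\Gamma_ju\|_0^2=\langle\Gamma_ju,(\Gamma_j+\Gamma_j^*)u\rangle\le C\|u\|_1\|u\|_0 .
$$
So it has a unique variational solution $u\in L^2(\Omega;\mathcal E)$ [KR]. We show that $u$ satisfies (4) along a sequence, almost surely.

Write $[R]_a^2=\mathbb E\int_0^{T-h}\|R_{s,s+h}\|_a^2\,ds$, and fix $\delta$ with $p-2<\delta<\min(1,\kappa-1)$.

Let $R^0_{st}=u_t-u_s$. Clearly $[R^0]_1=O(1)$. Itô's formula for $\|u_t-u_s\|_0^2$, integrated in $s$, gives $[R^0]_0=O(h^{1/2})$. Next let
$$
R^1_{st}=R^0_{st}-\Gamma_ju_s\,(B^j_t-B^j_s)=\int_s^t\tilde f_r\,dr+\int_s^t\Gamma_jR^0_{sr}\,dB^j_r .
$$
The first expression gives $[R^1]_0=O(h^{1/2})$, and the second gives $[R^1]_{-1}=O(h)$. By interpolation,
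$$
[R^0]_{1-\delta}=O(h^{\delta/2}),\qquad[R^1]_{-\delta}=O(h^{(1+\delta)/2}).
$$
Since $\mathbf B^{ij}_{st}=\int_s^t(B^i_r-B^i_s)\,dB^j_r+\frac12\mathbf 1_{i=j}(t-s)$, we have
$$
u^\natural_{st}=\int_s^t\Gamma_jR^1_{sr}\,dB^j_r+\frac12\int_s^t\Gamma_j\Gamma_jR^0_{sr}\,dr .
$$
By (2) and Itô's isometry, $[u^\natural]_{-1-\delta}=O(h^{1+\delta/2})$. By Borel–Cantelli, (4) holds almost surely along $h=2^{-n}$, with $\sigma=1+\delta$. Theorem 1(i) identifies $u$ with the rough solution.

The lifts of the dyadic piecewise linear approximations of $B$ converge almost surely to $\mathbf B$ in the $\alpha$-Hölder rough path metric [FH, Ch. 3]. The last assertion therefore follows from Theorem 1(iii). ∎
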